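\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\G}{\Gamma}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\quad}
\newcommand{\qed}{\nolinebreak\hfill$\Box$\par\medskip}
\newcommand{\fin}{\nolinebreak\hfill$\lhd$\par\medskip}

\begin{document}

\title{On group cohomology with definable cochains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
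We determine, in all degrees, the cohomology with finite-valued definable cochains of any group definable in an o-minimal expansion of a real closed field. It is the cohomology of the classifying space, so the isomorphism conjectured by Friedlander and Milnor holds for definable cochains. We also compute the corresponding groups for definably amenable groups in NIP theories, and characterize the cohomology classes of an amenable group that have cocycles of finite VC-dimension.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a group definable in a first-order structure, and let $A$ be an Abelian group with trivial $G$-action. Call an $A$-valued cochain on $G$ \textbf{definable} if it takes finitely many values and its level sets are definable. These cochains form a subcomplex of the bar complex, with cohomology $\HH^\ast_\df(G,A)$. Forgetting definability gives a map to the cohomology $\HH^\ast(G^\delta,A)$ of the abstract group. This paper solves the problem of computing $\HH^\ast_\df(G,A)$ over o-minimal expansions of real closed fields.

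Definable cohomology of o-minimal groups was introduced in all degrees by Edmundo~\cite{Edm}. To our knowledge it has since been analysed only in degrees at most two, where it can be studied through group extensions. Hrushovski, Peterzil and Pillay~\cite{HPP2} showed that the universal cover of a connected definable Lie group is given by a definable $2$-cocycle. For $G$ definably connected and $A$ finite, Berarducci, Peterzil and Pillay~\cite{BPP} conjectured, in effect, that $\HH^2_\df(G,A)\to\HH^2(G^\delta,A)$ is bijective. The closest work to ours is that of Baro and Palac\'in~\cite{BP}. They prove that this map is injective, that it is bijective for solvable $G$, and that over a real closed field its source is finite.

For a Lie group there is a natural candidate for the answer in every degree. Wigner~\cite{Wig} proved that Borel cochains with discrete coefficients compute the cohomology of the classifying space $BG$. The Friedlander--Milnor conjecture~\cite{Mil} predicts the same for arbitrary cochains when $A$ is finite. Several theorems provide tame representatives for classes of $BG$. Bucher-Karlsson~\cite{BK}, sharpening Gromov's boundedness theorem~\cite{Gro}, obtained finite-valued cocycles for the real classes of a real algebraic group. Chatterji, Mislin, Pittet and Saloff-Coste~\cite{CMPS} treated integral classes, and Austin~\cite{Aus} obtained locally semi-algebraic cocycles for all discrete modules. These existence results do not decide whether there are further definable classes, which become trivial only when non-definable primitives are allowed. Our main result says that there are none.

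\head{Theorem A} \emph{If $G$ is definable in an o-minimal expansion of a real closed field $R$, and $A$ is any Abelian group, then there is an isomorphism
\[\HH^\ast(BG,A)\cong\HH^\ast_\df(G,A),\]
natural in $G$ and $A$ and compatible with the maps from both sides to $\HH^\ast(G^\delta,A)$.}
\medskip

When $R=\bbR$, the left side is the singular cohomology of the classifying space of the Lie group $G$. In general it is the o-minimal sheaf cohomology of the nerve of $G$, recalled in Section~\ref{sec:prelim}. We also extend the three results of Baro and Palac\'in from degree two to all degrees. (Their first two results do not require a field, whereas ours do.)

\head{Theorem B} \emph{If $G$ is as in Theorem A and $A$ is finite, then for every $n$ the group $\HH^n_\df(G,A)$ is finite and the map $\HH^n_\df(G,A)\to\HH^n(G^\delta,A)$ is injective. It is bijective if the identity component of $G$ is solvable.}
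\medskip

Over $\bbR$, Theorem A turns these statements into theorems of Milnor~\cite{Mil}. It also identifies the Friedlander--Milnor conjecture for $G$ with the surjectivity of the same map. We do not prove that surjectivity for general $G$.

In an arbitrary NIP theory a definable group need not have a useful topology. However, its points in a saturated model have a canonical compact quotient $G/G^{00}$. For definably compact o-minimal groups this is a Lie group with the same dimension as $G$~\cite{HPP1}, and with the same cohomology as a space~\cite{Ber}. It also determines the group cohomology, in much greater generality. For a compact Hausdorff group $K$ we write
\[\HH^\ast(BK,A):=\varinjlim_L\HH^\ast(BL,A),\]
where $L$ runs over the Lie quotients of $K$.

\head{Theorem C} \emph{Let $G$ be definable in an NIP structure $M$, and let $A$ be any Abelian group. If $G$ has finitely satisfiable generics, then
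\[\HH^\ast_\df(G(M),A)\cong\HH^\ast\big(B(G/G^{00}),A\big).\]
If $G$ is only assumed definably amenable, the same holds with externally definable cochains in place of definable ones.}
\medskip

The first case includes all definably compact groups in o-minimal expansions of real closed fields, and all stable groups. The method also gives a statement with no ambient structure. Say that a subset of $\G^{n+1}$ has \textbf{finite VC-dimension} if, for every division of the coordinates into two nonempty blocks, its fibres form a family of finite Vapnik--Chervonenkis dimension. Say the same of a finite-valued cochain if all its level sets have this property.

\head{Theorem D} \emph{If $\G$ is a discrete amenable group with Bohr compactification $K$, and $A$ is any Abelian group, then the complex of $A$-valued cochains of finite VC-dimension has cohomology $\HH^\ast(BK,A)$. A class in $\HH^n(\G,A)$ has a cocycle of finite VC-dimension if and only if it is pulled back from $\HH^n(BL,A)$ by a homomorphism from $\G$ to some compact Lie group $L$.}
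\medskip

This is a cohomological counterpart of the theorem of Conant, Pillay and Terry~\cite{CPT} that subsets of finite groups of bounded VC-dimension are approximated by unions of translates of Bohr sets.

\head{Remark} Amenability cannot be omitted from Theorem C. The group $G=\mathrm{SL}_2(\bbR)$ has trivial $G/G^{00}$, but $\HH^2_\df(G,\bbZ)\cong\bbZ$ by Theorem A. \fin

Theorem A is proved in Section~\ref{sec:generic}. We show that lower-dimensional sets of simplices can be removed from the nerve of $G$ without changing either side of the isomorphism. After enough removals only the interiors of cells remain, and the two sides agree. Subcomplexes of simplices in general position are a classical tool (see~\cite{Dup,HM}), and the stalkwise arguments in Sections~\ref{sec:generic} and~\ref{sec:abstract} follow a technique of Jardine~\cite{Jar}. Section~\ref{sec:abstract} proves Theorem B.

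Theorems C and D are proved in Sections~\ref{sec:systems} and~\ref{sec:comparison} by dimension-shifting, which forces us to allow non-discrete modules. Here we use a technique of Austin~\cite{Aus}: one works with uniform limits of finite-valued cochains, which lift through quotients of Polish modules, and then applies Buchsbaum's criterion. The additional point is that finite VC-dimension keeps Moore's effacing cochain~\cite{Moo} inside this class.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Basic conventions}

`Definable' always allows parameters. We use homogeneous cochains: an $n$-cochain on a group $\G$ is a function on $\G^{n+1}$ which is equivariant for diagonal left translation, and
\[d\s(g_0,\ldots,g_{n+1})=\sum_{i=0}^{n+1}(-1)^i\s(g_0,\ldots,\widehat{g_i},\ldots,g_{n+1}).\]
A subset of $\G^{n+1}$ is \textbf{invariant} if diagonal left translations preserve it.

\subsection*{Definable groups}

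Until the end of Section~\ref{sec:abstract}, $R$ is an o-minimal expansion of a real closed field and $G$ is a definable group of dimension $k$. We use cell decomposition, definable choice, dimension theory and the Euler characteristic $\chi$ as in~\cite{vdD}. In particular, dimension and $\chi$ are definable in families, and quotients by definable equivalence relations are definable.

By Pillay~\cite{Pil}, $G$ satisfies the descending chain condition on definable subgroups, and carries a definable manifold topology in which the group operations and all definable homomorphisms are continuous. By~\cite[Chapter 10, Theorem 1.8]{vdD} we may assume that this topology is induced from some $R^m$.

A definable subset of $G^p$ is \textbf{large} if its complement has dimension less than $pk$, or equivalently has empty interior in $G^p$. Finite intersections and interiors of large sets are large.

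\subsection*{Sheaves on definable sets}

Let $\D$ be the category of definable subsets of the spaces $R^m$ and continuous definable maps. We use three Grothendieck topologies on it:
\begin{itemize}
\item $o$, given by finite covers by definable open subsets;
\item $c$, given by finite covers by arbitrary definable subsets;
\item $t$, used only when $R=\bbR$, given by all covers by definable open subsets.
\end{itemize}
For each such topology $\tau$, let $\bbZ[X]$ be the sheaf associated with the presheaf $T\mapsto\bbZ[\mathrm{Hom}_\D(T,X)]$. Regard $A$ as a constant sheaf and put $\HH^q_\tau(X,A):=\mathrm{Ext}^q(\bbZ[X],A)$. As usual, these groups can be computed on the small site of subsets of $X$, as follows.

For $\tau=o$ they are the o-minimal sheaf cohomology groups, which are invariant under definable homotopy~\cite{EJP}. For $\tau=t$ they are the ordinary sheaf cohomology groups, and equal the singular ones because $X$ is locally contractible. Cells are definably contractible, so they are acyclic in both cases. For $\tau=c$ they are the cohomology groups of the Stone space of the algebra of definable subsets of $X$. Thus $\HH^0_c(X,A)$ consists of the finite-valued functions with definable level sets, and the higher groups vanish.

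A semi-simplicial object $X_\bullet$ of $\D$ gives a chain complex of sheaves $\bbZ[X_\bullet]$. Put $\HH^\ast_\tau(X_\bullet,A):=\mathrm{Ext}^\ast(\bbZ[X_\bullet],A)$. There is a first-quadrant spectral sequence
\begin{equation}\label{eq:ss}
E_1^{p,q}=\HH^q_\tau(X_p,A)\ \Longrightarrow\ \HH^{p+q}_\tau(X_\bullet,A).
\end{equation}
Both $c$ and $t$ refine $o$. Sheafification is exact, so it gives natural maps from the spectral sequence for $o$ to those for $c$ and $t$.

Let $N_\bullet$ be the nerve of $G$, so $N_p=G\backslash G^{p+1}\cong G^p$. We define
\[\HH^\ast(BG,A):=\HH^\ast_o(N_\bullet,A).\]
By~(\ref{eq:ss}) we have $\HH^\ast_c(N_\bullet,A)=\HH^\ast_\df(G,A)$. When $R=\bbR$, resolving $A$ by sheaves of singular cochains identifies $\HH^\ast_t(N_\bullet,A)$ with the singular cohomology of the classifying space. We will prove that all three groups agree.

Finally, we recall how to test exactness. Let $T\in\D$ and let $\xi$ be a complete type over $R$ containing $T$. The \textbf{stalk} of an $o$-sheaf $F$ at $\xi$ is $\varinjlim F(T')$, taken over the definable open $T'\subseteq T$ which lie in $\xi$. For a $c$-sheaf one uses all definable $T'\subseteq T$ in $\xi$. Any finite cover of such a $T'$ has a member in $\xi$, so stalks are exact and are unchanged by sheafification. By compactness of the space of types, a section whose germs all vanish is zero. Hence quasi-isomorphisms can be detected on stalks. The stalk of $\bbZ[X]$ is the free Abelian group on the set $X_\xi$ of germs at $\xi$ of continuous definable maps into $X$.

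\section{Generic simplices}\label{sec:generic}

\subsection*{Generic subcomplexes}

\begin{dfn}[Generic subcomplex]
A \textbf{generic subcomplex} is a sequence of definable, open, invariant sets $U_n\subseteq G^{n+1}$, closed under the face maps, such that $U_0=G$ and the set
\[\{x\in G:\ (u,x)\in U_{n+1}\}\]
is large for every $n$ and every $u\in U_n$. We write $\overline U_n\subseteq N_n$ for the quotient of $U_n$ by $G$.
\end{dfn}

By induction each $U_n$ is large. The intersection of two generic subcomplexes is another, so they form a directed family.

\begin{lem}\label{lem:cofinal}
If $V\subseteq G^{p+1}$ is large and invariant, then some generic subcomplex has $U_p\subseteq V$.
\end{lem}

\head{Proof} Let $V_n:=G^{n+1}$ for $n>p$, and let $V_p$ be the interior of $V$. For $n=p-1,\ldots,0$ in turn, let $V_n$ be the interior of
\[\big\{v\in G^{n+1}:\ \{x:\ (v,x)\in V_{n+1}\}\ \hbox{is large}\big\}.\]
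These sets are definable and invariant, and they are large by the formula for the dimensions of fibres. In particular $V_0$ is nonempty, so $V_0=G$.

Let $U_n$ consist of the tuples all of whose nonempty subsequences lie in the appropriate sets $V_m$. These sets are definable, open, invariant and closed under faces. If $u\in U_n$, then $(u,x)\in U_{n+1}$ exactly when $(v,x)\in V_{m+1}$ for each subsequence $v\in V_m$ of $u$. Each of these finitely many conditions holds for a large set of $x$. \qed

\begin{lem}\label{lem:point}
If $R'$ is an elementary extension of $R$, then every large $R'$-definable subset of $G(R')$ contains a point of $G(R)$.
\end{lem}

\head{Proof} Passing to a box in a chart, it suffices to show that a definable set $Z\subseteq(R')^k$ of dimension less than $k$ contains no product of $k$ infinite sets. If $k=0$ then $Z$ is empty. Otherwise all but finitely many fibres of $Z$ over the first coordinate have dimension less than $k-1$, and we conclude by induction. \qed

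\begin{prop}\label{prop:generic}
For any generic subcomplex, the map $\bbZ[\overline U_\bullet]\to\bbZ[N_\bullet]$ is a quasi-isomorphism in each of the three topologies.
\end{prop}

\head{Proof} By exactness of sheafification it suffices to treat $o$. Fix a type $\xi$ containing $T\in\D$. The germs into $G$ form a group $\G:=G_\xi$. Since $U_n\cong G\times\overline U_n$, the set $(U_n)_\xi$ is an invariant subset of $\G^{n+1}$ with quotient $(\overline U_n)_\xi$. We claim that $\bbZ[(U_\bullet)_\xi]$ is a resolution of $\bbZ$. Its inclusion in $\bbZ[\G^{\bullet+1}]$ is then a map of free resolutions over $\bbZ\G$. It therefore induces a quasi-isomorphism on coinvariants, which is the required assertion about stalks.

Let $z=\sum_jm_j[u_j]$ be an $n$-cycle of the augmented complex, with $n\geq0$. Represent the finitely many germs $u_j$ by continuous definable maps $T'\to U_n$, and realize $\xi$ by a point $b$ in an elementary extension $R'$. The defining properties of $U_\bullet$ are first-order, so
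\[\{x\in G(R'):\ (u_j(b),x)\in U_{n+1}(R')\ \hbox{for all}\ j\}\]
is large. By Lemma~\ref{lem:point} it contains some $x\in G(R)$. Now
\[\{y\in T':\ (u_j(y),x)\in U_{n+1}\ \hbox{for all}\ j\}\]
is open, is definable over $R$, and belongs to $\xi$. Hence each $(u_j,x)$ is an element of $(U_{n+1})_\xi$. Since $z$ is a cycle, the boundary of $\sum_jm_j[u_j,x]$ is $(-1)^{n+1}z$. \qed

\subsection*{Proof of Theorem A}

By Proposition~\ref{prop:generic}, restriction identifies $\HH^\ast_\tau(N_\bullet,A)$ with $\HH^\ast_\tau(\overline U_\bullet,A)$ for every generic subcomplex. The direct limit of the spectral sequences~(\ref{eq:ss}) over these subcomplexes therefore converges to $\HH^\ast_\tau(N_\bullet,A)$. By Lemma~\ref{lem:cofinal}, its first page is
\[E_1^{p,q}(\tau)=\varinjlim_V\HH^q_\tau(V,A),\]
where $V$ runs over the large open definable subsets of $G^p$.

Let $\tau$ be $o$ or $t$. Given $V$, decompose it into cells, and let $V'$ be the union of their interiors in $G^p$. Then $V'$ is large, and the inclusion $V'\to V$ factors continuously through the disjoint union of the cells. So restriction to $V'$ annihilates $\HH^q_\tau(V,A)$ for $q>0$. Thus $E_1^{p,q}(\tau)=0=E_1^{p,q}(c)$ for $q>0$.

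A definable set has finitely many definably connected components, and these are its connected components if $R=\bbR$. Hence $\HH^0_\tau(V,A)\subseteq\HH^0_c(V,A)$. Conversely, given a member of $\HH^0_c(V,A)$, we may choose the cells so that it is constant on each of them. Its restriction to $V'$ then lies in $\HH^0_\tau(V',A)$. Thus $E_1^{p,0}(\tau)=E_1^{p,0}(c)$.

The changes of topology are therefore isomorphisms on the first page, and so give isomorphisms
\[\HH^\ast_o(N_\bullet,A)\to\HH^\ast_c(N_\bullet,A)\quad\hbox{and, if}\ R=\bbR,\quad\HH^\ast_o(N_\bullet,A)\to\HH^\ast_t(N_\bullet,A).\]
They are natural in $G$ and $A$. In each topology the map to $\HH^\ast(G^\delta,A)$ is induced by the morphism
\begin{equation}\label{eq:points}
\bbZ[N_\bullet(R)]\to\bbZ[N_\bullet]
\end{equation}
from the complex of constant sheaves spanned by the $R$-points. This gives the stated compatibility. \qed

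\head{Remark} Finite-valued cochains are bounded, and changes of topology preserve cup products. So Theorem A gives a natural ring homomorphism from $\HH^\ast(BG,\bbZ)$ to the bounded cohomology $\HH^\ast_b(G^\delta,\bbZ)$, lifting the usual characteristic classes of flat bundles. These canonical lifts satisfy all the relations that hold in $\HH^\ast(BG,\bbZ)$. \fin

\section{Comparison with abstract cohomology}\label{sec:abstract}

\subsection*{Solvable groups}

\begin{lem}[Rigidity]\label{lem:rigid}
Suppose that $G(R)\to G(R')$ induces an isomorphism on $\bbF_\ell$-homology for every prime $\ell$ and every elementary extension $R'$ of $R$. Then $\HH^\ast_\df(G,A)\to\HH^\ast(G^\delta,A)$ is an isomorphism for all finite $A$.
\end{lem}

\head{Proof} Let $C$ be the cone of~(\ref{eq:points}) in the topology $c$. If $b$ realizes a type $\xi$, then the definable closure $R'$ of $R\cup\{b\}$ is an elementary extension of $R$. Definable maps are piecewise continuous, so evaluation at $b$ identifies $G_\xi$ with $G(R')$. Thus the stalk of $C$ at $\xi$ is a complex of free Abelian groups which is acyclic modulo every prime. Multiplication by $|A|$ is therefore a quasi-isomorphism of $C$. It acts on $\mathrm{Ext}^\ast(C,A)$ both invertibly and as zero, so these groups vanish. \qed

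\begin{prop}\label{prop:solvable}
If the identity component $G^0$ is solvable and $A$ is finite, then each map $\HH^n_\df(G,A)\to\HH^n(G^\delta,A)$ is an isomorphism of finite groups.
\end{prop}

\head{Proof} It suffices to verify the hypothesis of Lemma~\ref{lem:rigid}, and to show that the homology groups there are finite.

A definably connected Abelian group $Q$ is divisible and has finitely many elements of each finite order~\cite{Str}. Hence $Q(R)$ and $Q(R')$ have the same $\ell$-primary subgroup, a finite power of $\bbZ/\ell^\infty$. In each it has a uniquely $\ell$-divisible complement, which is $\bbF_\ell$-acyclic. This proves both claims for $Q$.

If $G$ is definably connected and solvable, its derived subgroup $G'$ is definable and definably connected~\cite[Corollary 6.8]{BJO}. By induction on dimension the claims hold for $G'$. The divisible group $Q=G/G'$ acts trivially on the finite homology groups of $G'$. So, over both $R$ and $R'$, the Hochschild--Serre spectral sequence has second page $\HH_\ast(Q,\bbF_\ell)\otimes\HH_\ast(G',\bbF_\ell)$, and the claims follow for $G$.

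The general case follows from the spectral sequence for $G^0$ in $G$, since the finite quotient $G/G^0$ is the same over $R$ and $R'$. \qed

\subsection*{A transfer argument}

The next lemma belongs to Strzebonski's Sylow theory~\cite{Str}. We recall the argument.

\begin{lem}\label{lem:sylow}
There is a definable subgroup $P\leq G$ with $P^0$ solvable and $\chi(G/P)=1$.
\end{lem}

\head{Proof} Choose a minimal definable subgroup $T$ with $\chi(G/T)\neq0$. By multiplicativity, $\chi(T/H)=0$ for every proper definable subgroup $H$ of $T$. Any group with this property is Abelian~\cite[Corollary 5.17]{Str}. Let $P$ be the normalizer of $T$.

In the action of $T$ on $G/T$, the fixed set is $P/T$ and all other orbits have Euler characteristic zero. Hence
\[0\neq\chi(P/T)=\chi(G/T)=\chi(G/P)\chi(P/T),\]
and so $\chi(G/P)=1$. If $P^0$ were not solvable, then $P/T$ would have an infinite definably simple subquotient~\cite[Theorem 4.1]{PPS1}. Such a group is elementarily equivalent to a simple Lie group~\cite[Theorem 5.1]{PPS2}, so it has elements of every finite order. Each of these orders would divide $\chi(P/T)$, which is impossible. \qed

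Integration with respect to $\chi$ now plays the part of the Becker--Gottlieb transfer in~\cite{Mil}.

\head{Proof of Theorem B} Take $P$ from Lemma~\ref{lem:sylow}. In view of Proposition~\ref{prop:solvable}, it suffices to show that restriction $\HH^n_\df(G,A)\to\HH^n_\df(P,A)$ is injective for $n\geq1$.

Let $\s$ be a definable cocycle whose restriction to $P$ is $d\alpha$, with $\alpha$ definable. Definable choice gives a definable map $r:G\to P$ such that $r(hg)=hr(g)$ for $h\in P$. By the usual prism identity, the function
\[\beta(g_0,\ldots,g_{n-1}):=\alpha(rg_0,\ldots,rg_{n-1})-\sum_{i=0}^{n-1}(-1)^i\s(g_0,\ldots,g_i,rg_i,\ldots,rg_{n-1})\]
satisfies $d\beta=\s$. It is finite-valued, definable and $P$-invariant. Put
\[\overline\beta(g_0,\ldots,g_{n-1}):=\sum_{a\in A}\chi\big(\{Px\in P\backslash G:\ \beta(xg_0,\ldots,xg_{n-1})=a\}\big)\,a.\]
This is finite-valued and definable because $\chi$ is definable in families. It is $G$-invariant because right translations are definable bijections of $P\backslash G$. Finally, additivity of $\chi$ gives $d\overline\beta=\chi(P\backslash G)\,\s=\s$. \qed

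\section{Cochain systems}\label{sec:systems}

\subsection*{Cochains with values in Polish modules}

From now on $\G$ is an arbitrary group.

\begin{dfn}[Cochain system]
A \textbf{cochain system} $\B$ on $\G$ is a sequence of Boolean algebras $\B_n$ of invariant subsets of $\G^{n+1}$, $n\geq0$, which is closed under taking preimages by all \textbf{substitutions}
\[(g_0,\ldots,g_n)\mapsto(g_{i_0}a_0,\ldots,g_{i_m}a_m),\qquad 0\leq i_j\leq n,\quad a_j\in\G.\]
A map from $\G^{n+1}$ to a Hausdorff space $Y$ is \textbf{$\B$-continuous} if it factors through a continuous map from the Stone space of $\B_n$ to $Y$.
\end{dfn}

Such maps have relatively compact images. They are closed under substitutions, under products of any number of maps, and under composition with continuous maps. Since $\G^{n+1}$ has dense image in the Stone space, the property is unaffected if $Y$ is replaced by a closed subspace containing the image.

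A \textbf{step function} is a finite-valued map with level sets in $\B_n$. If $Y$ is discrete, the $\B$-continuous maps are the step functions. If $Y$ is a complete metric space, they are the uniform limits of step functions.

A \textbf{$\B$-compactification} is a homomorphism $\pi$ from $\G$ to a compact Hausdorff group, with dense image, such that $(g_0,g_1)\mapsto\pi(g_0^{-1}g_1)$ is $\B$-continuous. Taking the closure of the image of $\G$ in the product of all of them gives a universal one, which we denote by $\G\to K=K_\B$.

In this section a \textbf{module} is a Polish Abelian group with a jointly continuous action of $K$ by automorphisms. Short exact sequences consist of continuous homomorphisms and are algebraically exact. By the open mapping theorem their outer terms carry the subspace and quotient topologies. Each module has a complete translation-invariant metric $\|a-b\|$ bounded by $1$. Replacing $\|a\|$ with $\sup_{k\in K}\|ka\|$ makes it $K$-invariant too.

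For a module $A$, let $\C^n_\B(A)$ consist of the maps $\s:\G^{n+1}\to A$ for which
\[\s^\circ(g_0,\ldots,g_n):=g_0^{-1}\s(g_0,\ldots,g_n)\]
is $\B$-continuous. These maps are equivariant. They form a complex, because
\[(d\s)^\circ(g_0,\ldots,g_{n+1})=g_0^{-1}g_1\,\s^\circ(g_1,\ldots,g_{n+1})+\sum_{i\geq1}(-1)^i\s^\circ(g_0,\ldots,\widehat{g_i},\ldots,g_{n+1}).\]
Write $\HH^\ast_\B(A)$ for its cohomology. Then $\HH^0_\B(A)=A^\G=A^K$. For a discrete module with trivial action this is the complex of step functions, and in that case we use the same notation even if $A$ is uncountable.

\begin{lem}[Lifting]\label{lem:lift}
A short exact sequence of modules induces a short exact sequence of complexes $\C^\ast_\B$, and hence a natural long exact sequence in cohomology.
\end{lem}

\head{Proof} Only surjectivity needs proof, and the argument is that of~\cite[Section 3]{Aus}. Let $A'\to A''$ be onto, give $A''$ the quotient metric, and let $\s\in\C^n_\B(A'')$. Write $\s^\circ=\sum_{j\geq0}f_j$, where the $f_j$ are step functions and $\sup\|f_j\|<2^{-j}$ for $j\geq1$. Lift the finitely many values of each $f_j$ to $A'$, preserving these bounds. The lifted series converges uniformly to a $\B$-continuous map $F$, and $g_0F(g_0,\ldots,g_n)$ is the required lift of $\s$. \qed

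\subsection*{Definable means and effacement}

For $S\in\B_n$ with $n\geq1$, and $g=(g_0,\ldots,g_{n-1})\in\G^n$, define the slice
\[S[g]:=\{x\in\G:\ (g_0,\ldots,g_{n-1},g_0x)\in S\}.\]
The sets $S[e]$ with $S\in\B_1$ form a Boolean algebra $\Sl$. It contains every slice, since $S[g]=S'[e]$ for
\[S'=\{(y,x):\ (yg_0^{-1}g_0,\ldots,yg_0^{-1}g_{n-1},x)\in S\}\in\B_1.\]
If $S\in\B_1$ and $T=S[e]$, then $\G\times S\in\B_2$ and
\begin{equation}\label{eq:translate}
(\G\times S)[g_0,g_1]=g_0^{-1}g_1T.
\end{equation}
Thus $\Sl$ is closed under left translation.

\begin{dfn}[Definable mean]
A \textbf{mean} is a left-invariant finitely additive probability measure $\mu$ on $\Sl$. It is \textbf{definable} if for all $n\geq1$, $S\in\B_n$ and $\eps>0$ there is a finite partition of $\G^n$ into members of $\B_{n-1}$ such that $\mu(S[g]\triangle S[h])<\eps$ whenever $g$ and $h$ lie in the same cell.
\end{dfn}

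For such a mean, the slice $S[g]$ is a $\B$-continuous function of $g$ with values in the completed measure algebra.

\begin{prop}[Effacement]\label{prop:efface}
Suppose that $\B$ has a definable mean. Then for every module $A$ and $n\geq1$, each class in $\HH^n_\B(A)$ vanishes under some closed embedding of $A$ into another module.
\end{prop}

\head{Proof} Let $W$ be the Hausdorff completion of the group of finite-valued $\Sl$-measurable maps $f:\G\to A$ under $\|f\|_1:=\int\|f\|\,d\mu$. A uniform limit of such maps defines an element of $W$. The formula $(\gamma f)(x)=\gamma\cdot f(\gamma^{-1}x)$ gives an action of $\G$ on $W$ by isometric automorphisms, and the constant maps form a closed copy of $A$. Note that
\begin{equation}\label{eq:estimate}
\|a1_T-a'1_{T'}\|_1\leq\|a-a'\|+\mu(T\triangle T').
\end{equation}

We first extend the action to $K$. Consider those $f\in W$ for which the map $(g_0,g_1)\mapsto g_0^{-1}g_1f$ is $\B$-continuous. They form a closed subgroup, since the action is isometric. It contains each $a1_T$, by~(\ref{eq:translate}), (\ref{eq:estimate}) and the identity $\gamma(a1_T)=(\gamma a)1_{\gamma T}$. So it is all of $W$.

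In particular all orbit closures in $W$ are compact. Hence the closure $K'$ of the image of $\G$ in $W^W$ is compact. Its elements are additive isometric embeddings. Each maps every orbit closure into itself, and hence onto itself by compactness. So $K'$ is a compact group of isometric automorphisms, acting jointly continuously. By the previous paragraph $\G\to K'$ is a $\B$-compactification. Thus $K$ acts continuously on $W$, and by density this extends its action on $A$.

Now let $\s\in\C^n_\B(A)$ be a cocycle. For $g\in\G^n$, let $\psi(g)$ be the function $x\mapsto\s(g,x)$. It is a uniform limit of finite-valued $\Sl$-measurable maps, so it defines an element of $W$, and
\[\psi^\circ(g)(x)=\s^\circ(g,g_0x).\]
If $\s^\circ$ is uniformly within $\eps$ of a step function $\sum_ja_j1_{S_j}$, then $\psi^\circ$ is uniformly within $\eps$ of the map $g\mapsto\sum_ja_j1_{S_j[g]}$. That map is $\B$-continuous, by~(\ref{eq:estimate}) and the definability of $\mu$. Hence so is $\psi^\circ$. The equation $d\s(g_0,\ldots,g_n,x)=0$ says that $d\psi=(-1)^n\s$.

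Finally, let $A'$ be the closed subgroup of $W$ generated by $A$ and the compact set $K\cdot\overline{\psi^\circ(\G^n)}$. It is complete, separable and $K$-invariant, so it is a module. We have $\psi\in\C^{n-1}_\B(A')$, as required. \qed

\subsection*{Means and VC-dimension}

For $S\in\B_n$ and an ultrafilter $u$ on $\G$, put $S^u:=\{g\in\G^n:\ S[g]\in u\}$. If $u$ is principal, then $S^u$ is the preimage of $S$ under a substitution, so it lies in $\B_{n-1}$.

\begin{lem}\label{lem:nets}
Suppose that every member $S$ of $\B$ has finite VC-dimension, and that all the sets $S^u$ belong to $\B$. Then every mean is definable.
\end{lem}

\head{Proof} Fix $\mu$, $S$ and $\eps$. Let $\mathcal F$ be the family of those sets $S[g]\triangle S[h]$ that have measure at least $\eps$. It has finite VC-dimension by the Sauer--Shelah lemma. The $\eps$-net theorem of Haussler and Welzl~\cite{HW} gives an integer $m$ such that, for each finite $\mathcal F_0\subseteq\mathcal F$, some $m$ points $x_1(\mathcal F_0),\ldots,x_m(\mathcal F_0)$ together meet every member of $\mathcal F_0$. This uses only the restriction of $\mu$ to a finite algebra.

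Choose an ultrafilter on the set of finite subfamilies which contains $\{\mathcal F_0:\ D\in\mathcal F_0\}$ for each $D\in\mathcal F$. Let $u_j$ be its image under the map $x_j$. Then every member of $\mathcal F$ belongs to one of $u_1,\ldots,u_m$.

Consider the partition of $\G^n$ generated by $S^{u_1},\ldots,S^{u_m}$. If $g$ and $h$ lie in the same cell, then $S[g]\triangle S[h]$ belongs to no $u_j$. It therefore has measure less than $\eps$. \qed

\section{Comparison with compact groups}\label{sec:comparison}

\subsection*{The comparison theorem}

Call a cohomological functor on Polish $K$-modules \textbf{effaceable} if it satisfies the conclusion of Proposition~\ref{prop:efface}. We need Buchsbaum's criterion~\cite{Buc} in the form used by Moore~\cite{Moo}. Since $K$ need not be metrizable, we include the proof.

\begin{lem}[Buchsbaum's criterion]\label{lem:buchsbaum}
Let $F^\ast$ and $J^\ast$ be cohomological functors on Polish $K$-modules, with $F^\ast$ effaceable. Every natural transformation $F^0\to J^0$ extends uniquely to a morphism of cohomological functors. If $J^\ast$ is also effaceable and $F^0\to J^0$ is an isomorphism, then so is the extension.
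\end{lem}

\head{Proof} Suppose that $\phi^n:F^n\to J^n$ has been defined. Given $x\in F^{n+1}(A)$, choose a short exact sequence $A\to A'\to A''$ which effaces it. Then $x=\partial y$ for some $y\in F^n(A'')$, and we are forced to put $\phi^{n+1}x:=\partial\phi^ny$.

By exactness this does not depend on $y$. It is unchanged if the sequence is mapped to another by a morphism which is the identity on $A$. Any two sequences map in this way to a third, whose middle term is $(A_1'\times A_2')/\{(a,-a):a\in A\}$. So $\phi^{n+1}$ is well defined and additive, and it commutes with connecting maps. Its naturality for $A\to B$ follows by forming the pushout $(A'\times B)/A$. Both quotients are by closed submodules, so they are Polish. The last assertion follows from uniqueness. \qed

We compare a general cochain system with a model system on its compactification. A compact Lie group is canonically a real algebraic group, and continuous homomorphisms between such groups are algebraic. So any compact Hausdorff group $K$ carries a cochain system $\A(K)$, consisting of the preimages of invariant semi-algebraic subsets of $L^{n+1}$ as $L$ runs over the Lie quotients of $K$.

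\begin{lem}\label{lem:model}
The universal $\A(K)$-compactification is the identity map of $K$, and Haar measure is a definable mean. For a discrete Abelian group $A$ with trivial action, $\HH^\ast_{\A(K)}(A)\cong\HH^\ast(BK,A)$.
\end{lem}

\head{Proof} Each Lie quotient has finite semi-algebraic partitions of arbitrarily small mesh, and $K$ is the inverse limit of its Lie quotients. So the identity is an $\A(K)$-compactification.

Let $\pi:K\to K'$ be another, and let $\rho$ be a continuous finite-dimensional unitary representation of $K'$. Then $\rho\circ\pi$ is a uniform limit of a sequence of functions, each locally constant on a dense open subset of $K$. By Baire's theorem it has a point of continuity, and being a homomorphism it is continuous. By the Peter--Weyl theorem $\pi$ is continuous. This proves universality.

Semi-algebraic sets have finite VC-dimension. If $S$ is semi-algebraic then so is each $S^u$, because all types over the real field are definable~\cite{MS}. Hence Lemma~\ref{lem:nets} applies to Haar measure.

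Finally, $\C^\ast_{\A(K)}(A)$ is the directed union of the complexes of semi-algebraic cochains on the Lie quotients. Apply Theorem A to each of them. \qed

\begin{thm}\label{thm:comparison}
Let $\B$ be a cochain system with a definable mean, and let $K=K_\B$. Then $\HH^\ast_\B$ and $\HH^\ast_{\A(K)}$ are isomorphic cohomological functors on Polish $K$-modules. In particular,
\[\HH^\ast_\B(A)\cong\HH^\ast(BK,A)\]
for every discrete Abelian group $A$ with trivial action.
\end{thm}

\head{Proof} By Lemma~\ref{lem:model} both functors are defined on the same modules, and both are $A\mapsto A^K$ in degree zero. They have long exact sequences by Lemma~\ref{lem:lift}, and are effaceable by Proposition~\ref{prop:efface}. So Lemma~\ref{lem:buchsbaum} applies. This gives the second assertion, naturally in $A$, for countable $A$. Step functions take finitely many values, so the general case follows by taking the direct limit over countable subgroups. \qed

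\subsection*{Proofs of Theorems C and D}

\head{Proof of Theorem C} Let $\G:=G(M)$, and let $\B$ consist of the invariant definable sets. The Stone space of $\B_1$ is the space of types over $M$ concentrating on $G$. Thus $\B$-compactifications are the definable compactifications of Gismatullin, Penazzi and Pillay, who show that the universal one is $G/G^{00}_M$~\cite[Proposition 3.4]{GPP}. Under NIP this equals $G/G^{00}$ (see~\cite[Chapter 8]{Sim}).

Suppose that $G$ has finitely satisfiable generics. Then it has a unique left-invariant global Keisler measure $\mu$, which is generically stable over $M$. Consequently, for each definable family of subsets of $G$ and each $\eps>0$, there is a finite sequence in $M$ whose empirical measure is within $\eps/2$ of $\mu$ on every member of the family (see~\cite{HPS} and~\cite[Chapters 7 and 8]{Sim}). Apply this to the sets $S[g]\triangle S[h]$. We obtain finitely many points of $\G$ which together meet all such sets of measure at least $\eps$. The last paragraph of the proof of Lemma~\ref{lem:nets}, with principal ultrafilters, shows that $\mu$ is a definable mean. Now apply Theorem~\ref{thm:comparison}.

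For the second assertion, let $\B$ consist of the invariant externally definable sets. By Shelah's theorem, the externally definable sets are exactly the definable sets of the NIP structure $M^{\mathrm{ext}}$ (see~\cite[Chapter 3]{Sim}). Chernikov, Pillay and Simon~\cite{CPS} proved that passing to this structure preserves both definable amenability and $G/G^{00}$. So $\B$ has a mean, and $K_\B=G/G^{00}$ as before.

It remains to check the closure hypothesis of Lemma~\ref{lem:nets}. Let $S$ be the trace on $M$ of a formula $\phi(g,x;b)$, with $b$ in an elementary extension $M'$, and let $u$ be an ultrafilter on $\G$. In a further extension, choose $a$ satisfying every formula over $M'$ whose trace on $\G$ belongs to $u$. Then $S^u$ is the trace of $\phi(g,g_0a;b)$, so it belongs to $\B$. Lemma~\ref{lem:nets} and Theorem~\ref{thm:comparison} complete the proof. \qed

\head{Proof of Theorem D} Let $\B$ consist of all invariant sets of finite VC-dimension. These form Boolean algebras by the Sauer--Shelah lemma. Suppose that $S$ has VC-dimension at most $v\geq1$ for every division of the coordinates. Given a substitution, any division of the new coordinates induces a division of the old ones, and the preimage of $S$ is obtained by pulling back separately in the two blocks. So it too has VC-dimension at most $v$. Hence $\B$ is a cochain system.

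Each $S^u$ is a pointwise limit of such preimages. A failure of the bound $v$ is witnessed by finitely many tuples, so $S^u\in\B$. Since $\G$ is amenable, Lemma~\ref{lem:nets} provides a definable mean.

Pulling back along $\G\to K$ carries $\A(K)$ into $\B$. Therefore the Bohr compactification $K$ is a $\B$-compactification, and so $K_\B=K$. Theorem~\ref{thm:comparison} gives the first assertion.

Pulling back cochains also defines a morphism of cohomological functors $\HH^\ast_{\A(K)}\to\HH^\ast_\B$ which is the identity in degree zero. By Lemma~\ref{lem:buchsbaum} it is an isomorphism. Hence every cocycle of finite VC-dimension is cohomologous to the pullback of a semi-algebraic cocycle on a compact Lie group $L$. Conversely, every such pullback has finite VC-dimension. By Theorem A, the classes in $\HH^n(L^\delta,A)$ with semi-algebraic cocycles are exactly those which come from $\HH^n(BL,A)$. This proves the second assertion. \qed

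\end{document}
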